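\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OS}{\Omega^{\mathbb{S}}}

\begin{document}

\title[Rigidity of spherical sphere packings]{Rigidity and non-rigidity of sphere packings on 3-manifolds in spherical background geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

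\begin{abstract}
In this paper, we prove a Lichnerowicz--Obata theorem for sphere packings on closed triangulated 3-manifolds in spherical background geometry. At a Delaunay packing with nonnegative edge curvatures and radii less than $\pi/2$, the Jacobian matrix of the combinatorial scalar curvature has exactly one negative eigenvalue, and its kernel consists of the infinitesimal M\"obius deformations. Consequently, such a packing is locally rigid unless its metric is a spherical suspension, and every deformation with constant curvature is a M\"obius deformation. In particular, local rigidity holds on every manifold other than the 3-sphere. We also show that without the curvature condition, local and global rigidity fail on every triangulation of every closed 3-manifold.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A circle packing metric on a triangulated Euclidean or hyperbolic cone surface is determined by its cone angles, up to scaling in the Euclidean case. This is a theorem of Thurston \cite{Thurston}, and Colin de Verdi\`ere \cite{CdV} explained it by a convex variational principle. Cooper and Rivin \cite{CR} carried the theory to dimension three. They attached a ball to each vertex of a triangulated 3-manifold and measured curvature by the solid angle deficit. In Euclidean and hyperbolic background geometry they proved local rigidity (see also \cite{Rivin}), and Xu \cite{Xu} later proved global rigidity. For curvature flows and for other types of sphere packings, we refer to Glickenstein \cite{G05,G05b,G11}, Ge--Hua \cite{GH}, Ge--Jiang--Shen \cite{GJS} and He--Xu--Zheng \cite{HXZ}.

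The proofs of these two rigidity theorems add up a definite or semidefinite quadratic form over the tetrahedra. He, Hu and Lei \cite{HHL} recently showed that this is impossible in spherical background geometry, because the form of a single spherical tetrahedron is indefinite \cite[Theorem 5.18]{HHL}. They proved that one spherical conformal tetrahedron is nevertheless determined by its solid angles. They also observed that on the boundary of the 4-simplex, M\"obius transformations of $\Sp^3$ deform a packing without changing its curvature \cite[Example 1.10]{HHL}. Two questions remain after their work. Is there any rigidity theorem for spherical sphere packings on 3-manifolds? Is the M\"obius group the only source of non-rigidity?

The smooth theory suggests an answer. On a closed 3-manifold with $\mathrm{Ric}\ge2$, the theorems of Lichnerowicz and Obata \cite{Obata} say that $-\Delta-3$ has exactly one negative eigenvalue, and that it has a kernel only on the round sphere. Without a curvature bound, the index is arbitrary. On surfaces, positive curvature is likewise the hypothesis in the uniqueness theorems of Luo--Tian \cite{LT} for spherical cone metrics and of Izmestiev--Prosanov--Wu \cite{IPW} for spherical vertex scalings.

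In this paper, we show that sphere packings follow the same pattern. For Delaunay packings of nonnegative curvature, M\"obius deformations are the only deformations that preserve the curvature (Theorems \ref{thm:signature} and \ref{thm:rigid}). Without the curvature condition, rigidity fails on every triangulation (Theorem \ref{thm:fail}). To our knowledge, Theorem \ref{thm:rigid} is the first rigidity theorem for the combinatorial scalar curvature on 3-manifolds in spherical background geometry.

\subsection{Main results}

\subsubsection{Rigidity of spherical sphere packings with nonnegative curvature}
Let $M$ be a closed connected 3-manifold with a simplicial triangulation $\T=(V,E,F,T)$. The \emph{spherical admissible space} $\OS$ is the open set of all $r\in(0,\pi)^V$ such that $r_i+r_j<\pi$ for every edge $ij$, and
\[
\Big(\sum_{i\in t}\cot r_i\Big)^2-2\sum_{i\in t}\cot^2r_i>4\qquad\text{for every }t\in T.
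\]
For $r\in\OS$, each $t\in T$ is realized as a non-degenerate spherical tetrahedron with edge lengths $\ell_{ij}=r_i+r_j$ (see \cite[Section 2.2]{HHL}). Gluing these tetrahedra gives the \emph{spherical sphere packing metric} $r$ on $M$. Write $\beta^t_{ij}$ for the dihedral angles and $\alpha^t_i$ for the solid angles. The \emph{edge curvature} and the \emph{combinatorial scalar curvature} are
\[
K_{ij}:=2\pi-\sum_{t\supset ij}\beta^t_{ij},\qquad K_i:=4\pi-\sum_{t\ni i}\alpha_i^t .
\]
We study the map $\K:\OS\to\R^V$, $r\mapsto(K_i)_{i\in V}$, and its Jacobian matrix $\Lambda:=(\partial K_i/\partial r_j)_{i,j\in V}$.

In each tetrahedron $t$, the three sums of opposite dihedral angles are equal \cite[Corollary 1.3]{HHL}. Hence there are unique numbers $\psi^t_f$, one for each face $f$ of $t$, such that
\begin{equation}\label{eq:psi}
\beta^t_e=\psi^t_f+\psi^t_{f'}\qquad\text{whenever }e=f\cap f'.
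\end{equation}
The \emph{bending angle} of a face $f=t\cap t'$ is $b_f:=\psi^t_f+\psi^{t'}_f$.

\begin{definition}
A packing $r\in\OS$ is \emph{Delaunay} if $b_f\ge0$ for all $f\in F$. It is \emph{nonnegatively curved} if $K_{ij}\ge 0$ for all $ij\in E$. We denote by $\N$ the set of nonnegatively curved Delaunay packings with $r_i<\pi/2$ for all $i\in V$.
\end{definition}

A function on $M$ is \emph{piecewise linear} if it is continuous and its restriction to each tetrahedron $t\subset\Sp^3\subset\R^4$ is a linear form $\langle a_t,\cdot\rangle$. Such a function $h$ is determined by its values $h_i$ at the vertices. Let $\Lin(r)$ be the space of piecewise linear functions that are $C^1$ across the interior of every face, and put $d(r):=\dim\Lin(r)$. For $h\in\Lin(r)$, the number $|h|:=|a_t|$ does not depend on $t$. We define the \emph{M\"obius deformation} $r^h$ of $r$ by
\begin{equation}\label{eq:mobius}
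\cot r_i^h:=\frac{\sqrt{1+|h|^2}\,\cos r_i+h_i}{\sin r_i},\qquad i\in V.
\end{equation}
If the metric is the round $\Sp^3$, then $r^h$ lists the radii of the image of the packing under a M\"obius transformation.

Our first result determines the signature of the Jacobian matrix.

\begin{theorem}\label{thm:signature}
Let $r\in\N$. Then $\Lambda$ is symmetric, it has exactly one negative eigenvalue, and
\[
\ker\Lambda=\{(h_i\sin r_i)_{i\in V}:h\in\Lin(r)\}.
\]
Moreover, $d(r)\in\{0,1,2,4\}$. We have $d(r)>0$ if and only if the metric is a spherical suspension, in which case $M$ is homeomorphic to $\Sp^3$. We have $d(r)=4$ if and only if the metric is the round $\Sp^3$.
\end{theorem}

Thus, although every tetrahedron contributes a direction of the wrong sign, only one such direction survives on the whole manifold. This gives the following rigidity theorem.

\begin{theorem}\label{thm:rigid}
Let $r\in\N$.
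\begin{enumerate}[1.]
\item If the metric is not a spherical suspension, and in particular if $M$ is not homeomorphic to $\Sp^3$, then $\K$ is a diffeomorphism from a neighborhood of $r$ onto a neighborhood of $\K(r)$.
\item In all cases, the packings $r'\in\OS$ near $r$ with $\K(r')=\K(r)$ are exactly the M\"obius deformations $r^h$ with $h\in\Lin(r)$ small.
\item The connected component of $r$ in
\[
\{r'\in\OS\cap(0,\pi/2)^V:\K(r')=\K(r)\}
\]
is contained in $\N$. Each of its points has the same edge curvatures and bending angles as $r$, and is obtained from $r$ by finitely many M\"obius deformations.
\end{enumerate}
\end{theorem}

The competitors $r'$ are not assumed to be Delaunay or nonnegatively curved. In the case of smooth metrics, we obtain a local version of Obata's theorem that constant scalar curvature metrics conformal to an Einstein metric are Einstein \cite{Obata71}.

\begin{corollary}\label{cor:smooth}
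Let $r$ be a Delaunay packing with radii less than $\pi/2$ whose metric is smooth, so that $M=\Sp^3/\Gamma$. If $\Gamma$ is nontrivial, then $r$ is an isolated zero of $\K$. If $\Gamma$ is trivial, then the zeros of $\K$ near $r$ form a 4-dimensional manifold, and they are the M\"obius images of $r$. In both cases, every zero of $\K$ near $r$ is a smooth metric.
\end{corollary}

\begin{example}\label{ex:class}
(a) Let $P\subset\R^4$ be a convex simplicial polytope that contains the origin in its interior and whose edges are tangent to $\Sp^3$. Radial projection of $\partial P$ gives a packing in $\N$ with the round metric (see Remark \ref{rem:convex}). Besides the regular simplex, the 16-cell and the 600-cell, there are infinitely many such polytopes \cite{EKZ}. The antipodal quotient of the 600-cell gives an example on $\R P^3$.

(b) If every edge of $\T$ lies in at most five tetrahedra, then every sufficiently small constant packing lies in the interior of $\N$.
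\end{example}

\begin{remark}\label{rem:weak}
Parts 1 and 2 of Theorem \ref{thm:rigid} need less than the Delaunay condition. It suffices that the numbers $m_i$ defined in \eqref{eq:mi} are positive, which is one inequality for each vertex. This is proved in Proposition \ref{prop:kernel} and Section \ref{sec:mobius}.
\end{remark}

\subsubsection{Non-rigidity on every triangulation}
Let $d_{ij}$ be the number of tetrahedra containing the edge $ij$, with $d_{ij}=0$ for non-edges, and put $d_i:=\sum_jd_{ij}$. The matrix $P_\T:=(d_{ij}/d_i)$ defines a reversible random walk on $V$. Denote its eigenvalues by $1=\lambda_1>\lambda_2\ge\cdots\ge\lambda_{|V|}$, and write $\mathbf 1:=(1,\dots,1)$.

\begin{theorem}\label{thm:fail}
Let $(M,\T)$ be any closed connected triangulated 3-manifold, and let $s_*:=\frac12\arccos\lambda_2$. Then $s_*\mathbf1\in\OS$, all packings near $s_*\mathbf 1$ are Delaunay with radii less than $\pi/2$, and $\K$ is not injective on any neighborhood of $s_*\mathbf1$.
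\end{theorem}

For the boundary of the 4-simplex, $\lambda_2=-1/4$ and $s_*\mathbf1$ is the packing of \cite[Example 1.10]{HHL}. Theorem \ref{thm:fail} shows that the failure of rigidity found there is not special to $\Sp^3$, and that the curvature condition in Theorem \ref{thm:rigid} cannot be dropped on any triangulation.

\begin{remark}
Theorem \ref{thm:rigid} describes a whole connected component of a fiber of $\K$, but it does not exclude other components. We do not prove, and we do not know, whether $\K$ is injective on $\N$ up to M\"obius deformations.
\end{remark}

\subsubsection{Method and related work}
We decompose the Jacobian matrix over the vertex links instead of the tetrahedra. When the radii vary, each link varies by a spherical vertex scaling in the sense of Bobenko--Pinkall--Springborn \cite{BPS}. This leads to the identity
\[
\sum_{i,j\in V}\Lambda_{ij}\dot r_i\dot r_j=\sum_{i\in V}\cot r_i\int_{L_i}\big(|\nabla\varphi_i|^2-2\varphi_i^2\big),
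\]
where $L_i$ is the link of $i$ and $\varphi_i$ is an explicit function on it (Proposition \ref{prop:identity}). The identity holds on all of $\OS$, and it is the main new ingredient of the paper.

The passage from a spectral inequality on the links to one on the whole complex goes back to Garland \cite{Garland}; see also Oppenheim \cite{Opp}. We use it in the form that Shenfeld and van Handel \cite{SvH} gave for the Alexandrov--Fenchel inequality. On surfaces, the Jacobian matrix of spherical vertex scalings was studied by Izmestiev--Prosanov--Wu \cite{IPW}, who proved its non-degeneracy for positive curvature, and by Izmestiev--Lam \cite{IL}. Lemma \ref{lem:reverse} is a version of that non-degeneracy. For the round $\Sp^3$, the signature in Theorem \ref{thm:signature} parallels Izmestiev's theorem on the Hessian of the volume of a convex polytope \cite{Izm}. In the presence of singular edges there is no such polytope.

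\medskip
\textbf{Organization.} Section \ref{sec:pre} collects preliminaries on links and on spherical cone surfaces. In Section \ref{sec:var}, we compute the variation of the links and prove the identity above. In Section \ref{sec:sign}, we determine the kernel and the signature of $\Lambda$. In Section \ref{sec:mobius}, we study M\"obius deformations and prove Theorem \ref{thm:signature}, Theorem \ref{thm:rigid} and Corollary \ref{cor:smooth}. In Section \ref{sec:fail}, we prove Theorem \ref{thm:fail}.

\section{Preliminaries}\label{sec:pre}

We use the following notation.
\begin{enumerate}
\item $\langle\cdot,\cdot\rangle$ is the Euclidean inner product.
\item $j\sim i$ means that $ij\in E$.
\item A dot denotes the derivative along a one-parameter family.
\item A spherical simplex is always non-degenerate, that is, its vertices are linearly independent.
\end{enumerate}

\subsection{Links and piecewise linear functions}
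Fix $r\in\OS$. The \emph{link} $L_i$ is the space of unit tangent directions at the vertex $i$. It is a spherical cone surface homeomorphic to $\Sp^2$, and it is triangulated as follows.
\begin{itemize}
\item Each edge $ij$ gives a vertex of $L_i$, denoted by $j$, with cone angle $2\pi-K_{ij}$.
\item Each face $f\ni i$ gives a side, whose length $\gamma^i_f$ is the angle of $f$ at $i$.
\item Each tetrahedron $t\ni i$ gives a spherical triangle with angles $\beta^t_{ij}$ and area $\alpha_i^t$.
\end{itemize}
The Gauss--Bonnet formula on $L_i$ and \eqref{eq:psi} give
\begin{equation}\label{eq:GB}
K_i=\sum_{j\sim i}K_{ij},\qquad 2\pi-K_{ij}=\sum_{f\supset ij}b_f .
\end{equation}
By \eqref{eq:psi}, for $t=ijkl$ we also have
\begin{equation}\label{eq:psi2}
\psi^t_{ijk}=\tfrac12\big(\beta^t_{ij}+\beta^t_{ik}-\beta^t_{il}\big).
\end{equation}

Let $h$ be piecewise linear on $M$, and let $f=t\cap t'$ be a face. The outward unit normal of $t\subset\Sp^3$ along $f$ is a constant vector $n\in\R^4$. Hence the outward normal derivative $\langle a_t,n\rangle$ of $h$ is constant on $f$. The \emph{kink} $J_f(h)$ is the sum of the two outward normal derivatives of $h$ along $f$, taken in $t$ and in $t'$. Thus
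\[
\Lin(r)=\{h:J_f(h)=0\text{ for all }f\in F\}.
\]
Piecewise linear functions on a triangulated spherical cone surface, and their kinks $J_\sigma$ along the sides $\sigma$, are defined in the same way.

The directional derivative of $h$ at the vertex $i$ is a function $D_ih:L_i\to\R$. On the triangle given by $t$, it is the restriction of $\langle a_t,\cdot\rangle$, so it is piecewise linear. Its kink along the side given by $f$ is $J_f(h)$. If $x_i,x_j$ are the endpoints of an edge and $\xi$ is its unit tangent vector at $x_i$, then $x_j=\cos\ell_{ij}\,x_i+\sin\ell_{ij}\,\xi$. Therefore
\begin{equation}\label{eq:Dh}
D_ih(j)=\frac{h_j-h_i\cos\ell_{ij}}{\sin\ell_{ij}} .
\end{equation}

\subsection{Spherical cone surfaces}
Let $L$ be a closed connected triangulated spherical cone surface. For Lipschitz functions $\varphi,g$ on $L$, define
\[
\E(\varphi,g):=\int_L\big(2\varphi g-\langle\nabla\varphi,\nabla g\rangle\big).
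\]
The restriction of a linear form to $\Sp^2$ satisfies $\Delta\varphi=-2\varphi$. So if $\varphi$ is piecewise linear, Green's formula gives
\begin{equation}\label{eq:green}
\E(\varphi,g)=-\sum_{\sigma}J_\sigma(\varphi)\int_\sigma g .
\end{equation}

The following form of the Lichnerowicz estimate is known; see e.g.\ \cite{Mondello}. We recall the argument.

\begin{lemma}\label{lem:lich}
If all cone angles of $L$ are at most $2\pi$, then $\E(\varphi,\varphi)\le0$ for every Lipschitz function $\varphi$ with $\int_L\varphi=0$.
\end{lemma}

\begin{proof}
Let $u$ be an eigenfunction of the Friedrichs Laplacian with eigenvalue $\lambda>0$. Near a cone point of angle $\theta<2\pi$, separation of variables gives $|\nabla^ku|=O(\rho^{\nu-k})$ for $k=1,2$, where $\rho$ is the distance to the point and $\nu=\min\{2\pi/\theta,2\}>1$. Integrate Bochner's formula over the complement of the discs of radius $\rho$ around the cone points. The boundary terms are $O(\rho^{2\nu-2})$ and tend to $0$. Hence
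\[
\lambda^2\int_Lu^2=\int_L|\nabla^2u|^2+\int_L|\nabla u|^2\ge\Big(\frac{\lambda^2}2+\lambda\Big)\int_Lu^2 .
\]
So $\lambda\ge2$, which is the assertion.
\end{proof}

Let $Q$ be the piecewise linear function on $L$ that equals $1$ at every vertex. It is positive, and it is not constant.

\begin{lemma}\label{lem:reverse}
Suppose that all cone angles of $L$ are at most $2\pi$ and that $m:=\E(Q,Q)>0$. Then every piecewise linear function $\varphi$ on $L$ satisfies
\[
\E(\varphi,\varphi)\le\frac{\E(\varphi,Q)^2}{m}.
\]
If $\E(\varphi,Q)=0$ and $\E(\varphi,\varphi)=0$, then all kinks of $\varphi$ vanish.
\end{lemma}

\begin{proof}
After subtracting a multiple of $Q$ from $\varphi$, we may assume that $\E(\varphi,Q)=0$. Since $\int_LQ>0$, there is $c\in\R$ with $\int_L(\varphi-cQ)=0$. By Lemma \ref{lem:lich},
\[
\E(\varphi,\varphi)+c^2m=\E(\varphi-cQ,\varphi-cQ)\le0 .
\]
This proves the inequality.

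If $\E(\varphi,\varphi)=0$, then $c=0$, so $\int_L\varphi=0$. The form $\E$ is negative semidefinite on functions of mean zero, hence $\E(\varphi,g)=0$ for all such $g$. Also $\E(\varphi,1)=2\int_L\varphi=0$. So $\E(\varphi,g)=0$ for every Lipschitz function $g$, and all kinks vanish by \eqref{eq:green}.
\end{proof}

We write $\E_i$ and $Q_i$ for these objects on the link $L_i$.

\section{Variation of the links of spherical sphere packings}\label{sec:var}

In this section, we express the Jacobian matrix through the forms $\E_i$. No sign condition is imposed on $r\in\OS$.

We start with one spherical triangle $\tau\subset\Sp^2$ with vertices $x_1,x_2,x_3$, angles $\theta_j$ and side lengths $\gamma_{jk}$. Let $n_{jk}$ be the outward unit normal of the side $jk$, and put $\psi_{jk}:=\frac12(\theta_j+\theta_k-\theta_l)$. Here and below, $\{j,k,l\}=\{1,2,3\}$.

\begin{lemma}\label{lem:triangle}
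Let $\varphi=\langle a,\cdot\rangle$ be a linear form, and write $\varphi_j:=\varphi(x_j)$. Suppose that the side lengths of $\tau$ vary with
\begin{equation}\label{eq:scaling}
\frac{d}{ds}\log\sin^2\frac{\gamma_{jk}}2=\varphi_j+\varphi_k .
\end{equation}
Then
\begin{equation}\label{eq:psidot}
\dot\psi_{jk}=-\tan\frac{\gamma_{jk}}2\,\langle a,n_{jk}\rangle .
\end{equation}
Moreover, for every linear form $g$,
\begin{equation}\label{eq:fem}
\sum_{j=1}^3\dot\theta_j\,g(x_j)=\int_\tau\big(2\varphi g-\langle\nabla\varphi,\nabla g\rangle\big).
\end{equation}
\end{lemma}

\begin{proof}
Move the vertices with velocities $\dot x_j=\varphi_jx_j-a$, which are tangent to $\Sp^2$. Then
\[
\frac{d}{ds}\big(1-\langle x_j,x_k\rangle\big)=(\varphi_j+\varphi_k)\big(1-\langle x_j,x_k\rangle\big).
\]
So this motion realizes \eqref{eq:scaling}, and we may use it to compute the variation of the angles.

Put $\nu_{jk}:=\langle a,n_{jk}\rangle$. Differentiating $\langle n_{jk},x_j\rangle=\langle n_{jk},x_k\rangle=0$ and $|n_{jk}|=1$, we get $\langle\dot n_{jk},x_j\rangle=\langle\dot n_{jk},x_k\rangle=\nu_{jk}$ and $\langle\dot n_{jk},n_{jk}\rangle=0$. Hence
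\[
\dot n_{jk}=\nu_{jk}\,\frac{x_j+x_k}{1+\cos\gamma_{jk}} .
\]
We have $\cos\theta_j=-\langle n_{jk},n_{jl}\rangle$, $\langle x_j,n_{jl}\rangle=0$ and $\langle x_k,n_{jl}\rangle=-\sin\gamma_{jk}\sin\theta_j$. Therefore
\[
\sin\theta_j\,\dot\theta_j=\langle\dot n_{jk},n_{jl}\rangle+\langle n_{jk},\dot n_{jl}\rangle
=-\sin\theta_j\Big(\nu_{jk}\tan\frac{\gamma_{jk}}2+\nu_{jl}\tan\frac{\gamma_{jl}}2\Big).
\]
This gives \eqref{eq:psidot}.

The integral of $g$ over the side $jk$ is $\tan(\gamma_{jk}/2)\,(g(x_j)+g(x_k))$. So by Green's formula, the right-hand side of \eqref{eq:fem} equals
\[
-\sum_{jk}\nu_{jk}\tan\frac{\gamma_{jk}}2\,\big(g(x_j)+g(x_k)\big)=\sum_{jk}\dot\psi_{jk}\big(g(x_j)+g(x_k)\big).
\]
Since $\theta_j=\psi_{jk}+\psi_{jl}$, this is the left-hand side of \eqref{eq:fem}.
\end{proof}

\begin{lemma}\label{lem:Q}
Let $a\in\R^3$ satisfy $\langle a,x_j\rangle=1$ for $j=1,2,3$. Then $|\psi_{jk}|<\pi/2$ and
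\[
\langle a,n_{jk}\rangle=-\tan\frac{\gamma_{jk}}2\,\tan\psi_{jk}.
\]
\end{lemma}

\begin{proof}
Let $\xi$ be the unit tangent vector of the side $jk$ at $x_j$. The condition $\langle a,x_k\rangle=1$ gives $\langle a,\xi\rangle=\tan(\gamma_{jk}/2)>0$. So there is a unique $\chi_{jk}\in(-\pi/2,\pi/2)$ with
\[
a-x_j=\tan\frac{\gamma_{jk}}2\,\big(\xi-\tan\chi_{jk}\,n_{jk}\big).
\]
Then $\langle a,n_{jk}\rangle=-\tan(\gamma_{jk}/2)\tan\chi_{jk}$, which shows that $\chi_{jk}=\chi_{kj}$. The number $\chi_{jk}$ is the angle at $x_j$ from the side $jk$ to the vector $a-x_j$, measured towards the interior of $\tau$. Hence $\chi_{jk}+\chi_{jl}\equiv\theta_j$ modulo $2\pi$. Both sides lie in $(-\pi,\pi)$, so they are equal. These three equations give $\chi_{jk}=\psi_{jk}$.
\end{proof}

We now return to $(M,\T)$. Write a tangent vector to $\OS$ at $r$ in the form
\begin{equation}\label{eq:rdot}
\dot r_i=h_i\sin r_i,\qquad i\in V,
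\end{equation}
and identify $(h_i)_{i\in V}$ with the piecewise linear function $h$ having these values. Put
\begin{equation}\label{eq:phi}
\varphi_i^h:=\sin r_i\cdot D_ih .
\end{equation}

\begin{lemma}\label{lem:link}
Under the variation \eqref{eq:rdot}, for every vertex $i$, every face $f\ni i$ and every piecewise linear function $g$ on $L_i$, we have
\begin{align}
\dot b_f&=-\sin r_i\,\tan\frac{\gamma_f^i}2\,J_f(h),\label{eq:bdot}\\
-\sum_{j\sim i}\dot K_{ij}\,g(j)&=\E_i(\varphi_i^h,g).\label{eq:Kdot}
\end{align}
In particular, $-\dot K_i=\E_i(\varphi_i^h,Q_i)$.
\end{lemma}

\begin{proof}
The face $f=ijk$ has semiperimeter $r_i+r_j+r_k$. So the half-angle formula reads
\[
\sin^2\frac{\gamma^i_f}2=\frac{\sin r_j}{\sin\ell_{ij}}\cdot\frac{\sin r_k}{\sin\ell_{ik}} .
\]
Using $\cot r_j-\cot\ell_{ij}=\sin r_i/(\sin r_j\sin\ell_{ij})$ and \eqref{eq:Dh}, we get
\[
\frac d{ds}\log\frac{\sin r_j}{\sin\ell_{ij}}=(\cot r_j-\cot\ell_{ij})\,\dot r_j-\cot\ell_{ij}\,\dot r_i=\varphi_i^h(j).
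\]
Thus each triangle of $L_i$ varies according to \eqref{eq:scaling} with $\varphi=\varphi_i^h$. By \eqref{eq:psi2}, its numbers $\psi_{jk}$ are the numbers $\psi^t_f$. Adding \eqref{eq:psidot} for the two triangles adjacent to a side gives \eqref{eq:bdot}. Adding \eqref{eq:fem} over all triangles gives \eqref{eq:Kdot}. The last assertion follows by taking $g=Q_i$ and using \eqref{eq:GB}.
\end{proof}

Let $S:=\mathrm{diag}(\sin r_i)$ and $B:=-S\Lambda S$. By Lemma \ref{lem:link},
\begin{equation}\label{eq:Bh}
(Bh)_i=\sin r_i\cdot\E_i(\varphi_i^h,Q_i).
\end{equation}

\begin{prop}\label{prop:identity}
For all $r\in\OS$ and all $h,g\in\R^V$,
\[
\langle Bh,g\rangle=\sum_{i\in V}\cot r_i\cdot\E_i(\varphi_i^h,\varphi_i^g).
\]
In particular, $B$ and $\Lambda$ are symmetric.
\end{prop}

\begin{proof}
Since $r_j=\ell_{ij}-r_i$, we have
\begin{equation}\label{eq:cos}
\cos r_j-\cos r_i\cos\ell_{ij}=\sin r_i\sin\ell_{ij}.
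\end{equation}
By \eqref{eq:Dh}, \eqref{eq:phi} and \eqref{eq:cos}, for every edge $ij$,
\begin{align*}
\cot r_i\,\varphi_i^g(j)+\cot r_j\,\varphi_j^g(i)
&=\frac{\cos r_i\,(g_j-g_i\cos\ell_{ij})+\cos r_j\,(g_i-g_j\cos\ell_{ij})}{\sin\ell_{ij}}\\
&=g_i\sin r_i+g_j\sin r_j .
\end{align*}
Let the dot refer to the variation given by $h$. By \eqref{eq:GB},
\begin{align*}
\langle Bh,g\rangle&=-\sum_{i\in V}\dot K_i\,g_i\sin r_i=-\sum_{ij\in E}\dot K_{ij}\,(g_i\sin r_i+g_j\sin r_j)\\
&=-\sum_{i\in V}\cot r_i\sum_{j\sim i}\dot K_{ij}\,\varphi_i^g(j).
\end{align*}
Now apply \eqref{eq:Kdot}.
\end{proof}

Next we compute the entries of $B$. For $j\sim i$, let $e_j$ be the piecewise linear function on $L_i$ that equals $1$ at $j$ and $0$ at the other vertices. Define
\begin{equation}\label{eq:mi}
m_{ij}:=\E_i(Q_i,e_j),\qquad m_i:=\sum_{j\sim i}m_{ij}=\E_i(Q_i,Q_i).
\end{equation}

\begin{lemma}\label{lem:entries}
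With $t,t'$ denoting the two tetrahedra that contain $f$, we have
\begin{align}
m_{ij}&=\sum_{f\supset ij}\tan^2\frac{\gamma_f^i}2\,\big(\tan\psi^t_f+\tan\psi_f^{t'}\big),\label{eq:mij}\\
(Bh)_i&=\sin^2r_i\sum_{j\sim i}\frac{m_{ij}}{\sin\ell_{ij}}\,\big(h_j-h_i\cos\ell_{ij}\big).\label{eq:entries}
\end{align}
The vector $q:=(\cos r_i)_{i\in V}$ satisfies $(Bq)_i=m_i\sin^3r_i$. If $r$ is Delaunay, then $m_{ij}>0$ for every edge $ij$.
\end{lemma}

\begin{proof}
The integral of $e_j$ over a side of length $\gamma$ ending at $j$ is $\tan(\gamma/2)$. So \eqref{eq:mij} follows from \eqref{eq:green} and Lemma \ref{lem:Q}. Formula \eqref{eq:entries} follows from \eqref{eq:Bh} by writing $\varphi_i^h=\sum_j\varphi_i^h(j)e_j$. By \eqref{eq:Dh} and \eqref{eq:cos}, $D_iq=\sin r_i\cdot Q_i$. Hence $(Bq)_i=m_i\sin^3r_i$ by \eqref{eq:Bh}.

Since $|\psi_f^t|,|\psi_f^{t'}|<\pi/2$, the number $\tan\psi^t_f+\tan\psi^{t'}_f$ has the same sign as $b_f$. If $r$ is Delaunay, all terms in \eqref{eq:mij} are therefore nonnegative. At least one is positive, because $\sum_{f\supset ij}b_f$ is the cone angle at $ij$.
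\end{proof}

\begin{remark}\label{rem:convex}
The identity $D_iq=\sin r_i\cdot Q_i$ and Lemma \ref{lem:Q} show that $J_f(q)$ has the sign of $-b_f$. So $r$ is Delaunay if and only if the 1-homogeneous extension of $q$ is convex across every face. In Example \ref{ex:class}(a), a vertex $p_i$ of $P$ gives the radius $r_i=\arccos(1/|p_i|)$, and this extension is the gauge function of $P$, which is convex.
\end{remark}

\section{Signature of the Jacobian matrix}\label{sec:sign}

In this section, we combine Proposition \ref{prop:identity} with Lemma \ref{lem:reverse}. We first work under the hypothesis
\begin{equation}\label{eq:H}
K_{ij}\ge0\ \text{ for all }ij\in E,\qquad r_i<\frac\pi2\ \text{ and }\ m_i>0\ \text{ for all }i\in V.
\end{equation}
By Lemma \ref{lem:entries}, it holds for every $r\in\N$. Under \eqref{eq:H}, the numbers
\[
\mu_i:=\frac{m_i\sin^3r_i}{\cos r_i}
\]
are positive.

\begin{prop}\label{prop:kernel}
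Suppose that $r\in\OS$ satisfies \eqref{eq:H}. Then
\begin{equation}\label{eq:bochner}
\langle Bh,h\rangle\le\sum_{i\in V}\frac{(Bh)_i^2}{\mu_i}\qquad\text{for all }h\in\R^V,
\end{equation}
and $\ker B=\Lin(r)$. A variation in $\ker\Lambda$ preserves all bending angles to first order.
\end{prop}

\begin{proof}
The cone angles of every link are at most $2\pi$, and $\cot r_i>0$. By Proposition \ref{prop:identity}, Lemma \ref{lem:reverse} and \eqref{eq:Bh},
\[
\langle Bh,h\rangle=\sum_i\cot r_i\,\E_i(\varphi_i^h,\varphi_i^h)\le\sum_i\cot r_i\,\frac{\E_i(\varphi_i^h,Q_i)^2}{m_i}=\sum_i\frac{(Bh)_i^2}{\mu_i}.
\]

Suppose that $Bh=0$. Then $\E_i(\varphi_i^h,Q_i)=0$ for all $i$, so $\E_i(\varphi_i^h,\varphi_i^h)\le0$ for all $i$. The sum of these numbers with the positive weights $\cot r_i$ is $\langle Bh,h\rangle=0$, so each of them vanishes. By Lemma \ref{lem:reverse}, no $\varphi_i^h$ has a kink. Hence $J_f(h)=0$ for every face $f$, that is, $h\in\Lin(r)$.

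Conversely, let $h\in\Lin(r)$. Then $\dot b_f=0$ for all $f$ by \eqref{eq:bdot}, and so $Bh=0$ by \eqref{eq:GB}.
\end{proof}

\begin{prop}\label{prop:index}
If $r\in\N$, then $B$ has exactly one positive eigenvalue.
\end{prop}

\begin{proof}
Let $A:=\mathrm{diag}(\mu_i)^{-1}B$. This matrix is self-adjoint for the inner product $\sum_i\mu_ih_ig_i$, and it has the same number of positive eigenvalues as $B$.

By Lemma \ref{lem:entries}, its off-diagonal entries are positive on the edges of the connected graph $(V,E)$ and zero elsewhere. Also $Aq=q$, and all entries of $q$ are positive. Apply the Perron--Frobenius theorem to $A+cI$ with $c$ large. It shows that $1$ is the largest eigenvalue of $A$ and that it is simple.

If $Ah=\lambda h$ with $h\ne0$, then \eqref{eq:bochner} gives $\lambda\le\lambda^2$. Hence every eigenvalue $\lambda<1$ satisfies $\lambda\le0$.
\end{proof}

\section{M\"obius deformations and local rigidity}\label{sec:mobius}

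In this section, we describe the space $\Lin(r)$, integrate the kernel of $\Lambda$, and prove the main rigidity results.

Place one tetrahedron $t_0$ in $\Sp^3$, and develop along chains of adjacent tetrahedra. The chains that return to $t_0$ define the holonomy group $G\subset O(4)$. Suppose that two adjacent tetrahedra $t,t'$ are developed next to each other. A piecewise linear function has no kink along their common face exactly when $a_t=a_{t'}$. Therefore $h\mapsto a_{t_0}$ identifies $\Lin(r)$ with the space of vectors of $\R^4$ fixed by $G$.

\begin{prop}\label{prop:suspension}
Let $r\in\OS$ be nonnegatively curved. Then $d(r)\in\{0,1,2,4\}$, and $d(r)=4$ if and only if the metric is the round $\Sp^3$. Moreover, $d(r)>0$ if and only if the metric is a spherical suspension, and then $M$ is homeomorphic to $\Sp^3$. If the metric is smooth and $M$ is not simply connected, then $d(r)=0$.
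\end{prop}

\begin{proof}
If $K_{ij}>0$ for some edge, then $G$ contains a rotation by the angle $2\pi-K_{ij}\in(0,2\pi)$. Its fixed space has dimension $2$, so $d(r)\le2$. If all $K_{ij}$ vanish, then every link is the round $\Sp^2$. Hence the metric is smooth, and $M=\Sp^3/G$ with $G$ acting freely. In this case $d(r)=4$ if $G$ is trivial, and $d(r)=0$ otherwise.

Suppose that $h\in\Lin(r)$ and $|h|=1$. Then $h^2+|\nabla h|^2=1$ on every tetrahedron. Let $p$ be a point where $h$ attains its maximum or its minimum, and let $L_p$ be the space of directions at $p$. It is a spherical cone surface homeomorphic to $\Sp^2$. The directional derivative of $h$ is a piecewise linear function on $L_p$ without kinks, so it has mean zero by Green's formula. It does not change sign, hence it vanishes, and $|h(p)|=1$. Since $h$ is not constant, its maximum is $1$ and its minimum is $-1$. The function $\arccos h$ is 1-Lipschitz, so $M$ has diameter at least $\pi$.

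Since all $K_{ij}\ge0$, the metric is an Alexandrov metric of curvature at least $1$. Such a space has diameter at most $\pi$, and if two points $p,p'$ are at distance $\pi$, then it is the spherical suspension over $L_p$ (see \cite{BGP} and \cite[Chapter 10]{BBI}). So $M$ is a spherical suspension over a 2-sphere, and it is homeomorphic to $\Sp^3$.

Conversely, suppose that $M$ is a spherical suspension with pole $p$. Then $h=\cos\mathrm{dist}(p,\cdot)$ satisfies $h''+h=0$ along every unit speed geodesic. So $h$ is linear on each tetrahedron and has no kinks, that is, $0\ne h\in\Lin(r)$.
\end{proof}

\begin{prop}\label{prop:mobius}
Let $r\in\OS$. For all sufficiently small $h\in\Lin(r)$, we have $r^h\in\OS$ and $K_{ij}(r^h)=K_{ij}(r)$ for all $ij\in E$. The map $h\mapsto r^h$ is an immersion at $h=0$.
\end{prop}

\begin{proof}
The set $\OS$ is open and $r^0=r$. By \eqref{eq:mobius}, the differential of $h\mapsto r^h$ at $0$ is $h\mapsto(-h_i\sin r_i)_{i\in V}$, which is injective. It remains to compare the edge curvatures.

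Represent the ball in $\Sp^3$ with center $x$ and radius $\rho$ by the vector
\[
U=\frac{(x,\cos\rho)}{\sin\rho}
\]
in the Minkowski space $\R^{4,1}$, whose last coordinate is timelike. It is a unit spacelike vector. Two balls with $\rho+\rho'<\pi$ are externally tangent if and only if the Minkowski product of their vectors is $-1$. For $a\in\R^4$, put $c:=\sqrt{1+|a|^2}$ and consider the Lorentz transformation
\[
A_a:=\begin{pmatrix}I+\dfrac{aa^T}{1+c}&a\\[2mm] a^T&c\end{pmatrix}.
\]
It commutes with every element of $O(4)$ that fixes $a$. The ball $A_aU$ has radius $\rho'$ given by
\[
\cot\rho'=\frac{c\cos\rho+\langle a,x\rangle}{\sin\rho}.
\]

Fix an edge $ij$ with cone angle $\theta$, and develop the tetrahedra $t_1,\dots,t_p$ around it, one after another. We obtain balls $U_i,U_j,W_0,\dots,W_p$, where $t_k$ is spanned by the centers of $U_i,U_j,W_{k-1},W_k$. Here $W_p=RW_0$, where $R$ is the rotation by $\theta$ that fixes the centers of $U_i$ and $U_j$. The function $h$ is given on all the developed tetrahedra by one vector $a$, and $Ra=a$.

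Apply $A_a$ to all these balls. The tangencies are preserved, and the new radii are those in \eqref{eq:mobius}. For small $h$, the new centers therefore span a development of the tetrahedra of the packing $r^h$ around $ij$. Since $A_a$ commutes with $R$, the rotation $R$ fixes $A_aU_i$ and $A_aU_j$, and it maps $A_aW_0$ to $A_aW_p$. So the new cone angle is congruent to $\theta$ modulo $2\pi$. It depends continuously on $h$, hence it equals $\theta$.
\end{proof}

Now we give the proofs of Theorem \ref{thm:signature}, Theorem \ref{thm:rigid} and Corollary \ref{cor:smooth}.

\begin{proof}[Proof of Theorem \ref{thm:signature}]
We have $\Lambda=-S^{-1}BS^{-1}$. So $\Lambda$ is symmetric by Proposition \ref{prop:identity}, and it has exactly one negative eigenvalue by Proposition \ref{prop:index}. Its kernel is $S\ker B=S\Lin(r)$ by Proposition \ref{prop:kernel}. The remaining assertions are contained in Proposition \ref{prop:suspension}.
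\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
For Parts 1 and 2 we only assume \eqref{eq:H}, which also proves Remark \ref{rem:weak}.

1. By Propositions \ref{prop:kernel} and \ref{prop:suspension}, the matrix $\Lambda$ is invertible. The inverse function theorem gives the assertion.

2. Let $\Pi$ be the orthogonal projection of $\R^V$ onto the image of $\Lambda(r)$, which has dimension $|V|-d(r)$. The map $\Pi\circ\K$ is a submersion at $r$. So near $r$, its level set through $r$ is a submanifold $Y$ of dimension $d(r)$, and $Y$ contains all $r'$ near $r$ with $\K(r')=\K(r)$. By Proposition \ref{prop:mobius} and \eqref{eq:GB}, the packings $r^h$ with $h$ small satisfy $\K(r^h)=\K(r)$, and they form a submanifold of $Y$ of the same dimension. Hence they fill a neighborhood of $r$ in $Y$.

3. We first show that small M\"obius deformations of $r\in\N$ preserve the bending angles. For small $h$, the packing $r^h$ satisfies \eqref{eq:H}, because its edge curvatures are those of $r$ and the other conditions are open. The curve $s\mapsto r^{sh}$, $0\le s\le1$, lies in a fiber of $\K$, so its velocity lies in $\ker\Lambda$ at each time. By Proposition \ref{prop:kernel}, every $b_f$ is constant along it.

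Let $X$ be the set in the statement, and let
\[
Z:=\{r'\in X:b_f(r')=b_f(r)\text{ for all }f\in F\}.
\]
By \eqref{eq:GB}, every $r'\in Z$ has the same edge curvatures as $r$, so $Z\subset\N$. The set $Z$ is closed in $X$. It is also open in $X$, by Part 2 applied at each of its points and by the previous paragraph. So the component of $r$ is contained in $Z$.

Finally, apply Part 2 once more at each point of $Z$. It shows that $Z$ is a manifold near each of its points, so the component of $r$ is path connected. By Proposition \ref{prop:mobius}, the M\"obius deformations at a point of $Z$ are local coordinates on $Z$. The space $\Lin=\ker B$ varies continuously along $Z$, so these coordinate neighborhoods have locally uniform size. Subdividing a path from $r$ now gives a finite chain of M\"obius deformations.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
All edge curvatures of $r$ vanish, so $r\in\N$ and $\K(r)=0$. By Proposition \ref{prop:suspension}, $d(r)=0$ if $\Gamma$ is nontrivial, and $d(r)=4$ otherwise. Apply Theorem \ref{thm:rigid} and Proposition \ref{prop:mobius}. When $\Gamma$ is trivial, the proof of Proposition \ref{prop:mobius} shows that $r^h$ is the image of the packing under the M\"obius transformation $A_a$.
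\end{proof}

\section{Non-rigidity on arbitrary triangulations}\label{sec:fail}

In this section, we compute the Jacobian matrix at constant packings and prove Theorem \ref{thm:fail}.

The constant packing $s\mathbf1$, with $0<s<\pi/2$, is admissible if and only if $8\cot^2s>4$, that is, $\cos2s>-1/3$. All its tetrahedra are regular. If $\beta$ is their dihedral angle, then $\psi^t_f=\beta/2$ and $b_f=\beta>0$. So every packing near $s\mathbf1$ is Delaunay.

\begin{lemma}\label{lem:constant}
If $0<s<\pi/2$ and $\cos2s>-1/3$, then there is $c(s)>0$ such that
\[
\Lambda(s\mathbf1)=c(s)\,\mathrm{diag}(d_i)\,\big(\cos2s\cdot I-P_\T\big).
\]
Hence $\Lambda(s\mathbf1)$ is singular if and only if $\cos2s$ is an eigenvalue of $P_\T$. The number of its negative eigenvalues is the number of indices $k$ with $\lambda_k>\cos2s$.
\end{lemma}

\begin{proof}
All face angles have the same value $\gamma$, and the edge $ij$ lies in $d_{ij}$ faces. By \eqref{eq:mij},
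\[
m_{ij}=2d_{ij}\tan^2\frac\gamma2\tan\frac\beta2 .
\]
Substituting in \eqref{eq:entries} and using $\Lambda=-B/\sin^2s$ gives the formula, with $c(s)=2\tan^2(\gamma/2)\tan(\beta/2)/\sin2s$. The other assertions follow because $P_\T$ is self-adjoint for the inner product $\sum_id_ih_ig_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
The matrix $P_\T$ has trace zero, and $|V|\ge5$. Hence
\[
\lambda_2\ge-\frac1{|V|-1}\ge-\frac14>-\frac13 .
\]
So $s_*\mathbf1\in\OS$ and $s_*<\pi/2$, and all packings near $s_*\mathbf 1$ are Delaunay with radii less than $\pi/2$. By Lemma \ref{lem:constant}, $\Lambda(s\mathbf1)$ is invertible for $s\ne s_*$ close to $s_*$. It has exactly one negative eigenvalue if $s<s_*$, and at least two if $s>s_*$.

Suppose that $\K$ is injective on a closed ball $U\subset\OS$ centered at $s_*\mathbf1$. Since $\Lambda$ is symmetric, $\K=\nabla\Phi$ for a smooth function $\Phi$ on a neighborhood of $U$. For $s$ close to $s_*$, consider
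\[
\Phi_s(r):=\Phi(r)-\langle\K(s\mathbf1),r\rangle .
\]
By injectivity, its only critical point in $U$ is the interior point $s\mathbf1$. A complete gradient trajectory of $\Phi_s$ that stays in $U$ converges to this point in both time directions, and is therefore constant. So $U$ is an isolating neighborhood for the negative gradient flow of $\Phi_s$, for all $s$ close to $s_*$.

By the continuation theorem \cite{Conley}, the Conley index of $U$ does not depend on $s$. For $s\ne s_*$, it is the homotopy type of a pointed sphere whose dimension is the Morse index of $\Phi_s$ at $s\mathbf1$. This dimension is $1$ for $s<s_*$ and at least $2$ for $s>s_*$, a contradiction.
\end{proof}

\begin{remark}
The bound $K_{ij}\ge0$ in Theorem \ref{thm:signature} cannot be replaced by $K_{ij}\ge-\varepsilon$ for any $\varepsilon>0$. On the boundary of the 4-simplex, $\lambda_2=\dots=\lambda_5=-1/4$, and all edge curvatures vanish at $s=s_*$. For $s$ slightly larger than $s_*$, they are negative and arbitrarily close to $0$, while $\Lambda(s\mathbf1)$ is negative definite.
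\end{remark}

\begin{remark}
Suppose that every edge lies in at most $p$ tetrahedra, where $p\in\{3,4,5\}$, and choose $s$ so that $\beta=2\pi/p$. Then $s\mathbf1\in\N$, and Theorem \ref{thm:signature} together with Lemma \ref{lem:constant} gives
\[
\lambda_2\le\cos2s=\frac{\cos(2\pi/p)}{1-2\cos(2\pi/p)} .
\]
This is the bound given by Oppenheim's trickling-down theorem \cite{Opp}. Theorem \ref{thm:signature} can thus be seen as an extension of that bound from regular tetrahedra to conformal tetrahedra of varying shapes.
\end{remark}

\end{document}
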